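\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{A Nielsen--Schreier theorem for polynomial subfactors of free group factors}
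\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cN$ be a finite index subfactor of $L(\F_n)$. We prove that if the conditional expectation onto $\cN$ sends polynomials in the semicircular generators to polynomials, then $\cN$ is a free group factor. The same holds for the factors associated to finite weighted graphs satisfying a strict form of the factoriality condition. Every such subfactor comes from a commuting square of finite dimensional algebras and obeys Schreier's index formula.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Free group factors have many subfactors of finite index. R\u{a}dulescu used commuting squares to build examples of noninteger index \cite{Rad}, and Popa and Shlyakhtenko realized every standard invariant on $L(\F_\infty)$ \cite{PS}. The diagrammatic construction of Guionnet, Jones and Shlyakhtenko \cite{GJS1} produces corners of von Neumann algebras associated to graphs. These are interpolated free group factors in finite depth \cite{GJS2, KS}, and Hartglass proved that they are $L(\F_\infty)$ in infinite depth \cite{Har1}.

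In each of these results, both factors are built so as to be free. The analogue of the Nielsen--Schreier theorem runs in the other direction: must a finite index subfactor of a free group factor be a free group factor? Such a subfactor shares many properties of free group factors; for instance it is prime \cite{Ste}. The recent isomorphism of all the interpolated free group factors \cite{OAI} makes the rank irrelevant, but does not answer the question. We answer it for the subfactors which are defined over polynomials.

\begin{thm*}
Let $2\le n<\infty$, let $x_1,\dots,x_n$ be a free semicircular family generating $L(\F_n)$, and set $\cA=\C\langle x_1,\dots,x_n\rangle$. Suppose $\cN\subset L(\F_n)$ is a subfactor of finite index $\lambda$ and $E_{\cN}(\cA)\subset\cA$. Then $\lambda$ is an integer, $E_\cN$ preserves the grading of $\cA$, and $\cN\cong L(\F_{1+\lambda(n-1)})$.
\end{thm*}

No assumption is made on the standard invariant, on how $E_\cN$ changes degrees, or on the existence of a polynomial Pimsner--Popa basis. The proof does not use \cite{OAI}. It identifies the $*$-algebra $\cN\cap\cA$, with its trace, as a corner of the algebra of a finite graph, and $1+\lambda(n-1)$ is the free dimension of that corner.

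We prove the theorem for corners of finite graph algebras (Theorem \ref{thm:NS}). In that generality the index is the squared norm of a finite graph, and the finite depth subfactors of \cite{GJS1, GJS2} are examples. It follows that the infinite graphs of \cite{Har1} cannot in general be traded for finite ones.

\begin{cor*}
A subfactor planar algebra whose index is not an algebraic integer is not the standard invariant of any inclusion as in Theorem \ref{thm:NS}.
\end{cor*}

We do not settle the question for arbitrary finite index subfactors, and to our knowledge it remains open. Both the polynomial hypothesis and the finiteness of the graph are used in an essential way.

\subsection{Outline of the proof}

By the basic construction, it suffices to study a finite index extension $\cM\subset\cM_1$ of a graph factor, with a dense $*$-subalgebra whose expectation onto $\cM$ is the polynomial algebra $\cA$.

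\paragraph{Finding a commuting square:} The dense subalgebra need not be finitely generated over $\cA$. We enlarge it to a finitely generated projective $\cA$-module of unbounded operators. A rational intertwiner between polynomial representations has no poles, and this forces the module to be self-dual. Its Gram matrix is then a positive polynomial matrix with a polynomial inverse, which we reduce to the identity. The resulting basis spans a finite dimensional $*$-algebra $P$.

\paragraph{Finding the graph:} In this basis, each semicircular generator acts by a matrix of polynomials. The associated Jacobian has a polynomial inverse, so its determinant is constant. Integration by parts then shows that the quadratic potential is preserved up to commutators, and hence that the polynomials are linear. Thus $\cM_1$ is generated by a $P$-valued semicircular family, and the structure theorem of \cite{Har1} applies.

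\paragraph{Earlier work:} The module theory below adapts Cohn's theory of free algebras \cite{Cohn}: the weak algorithm, the chain condition for submodules of bounded rank, and the finite dimensionality of eigenrings, which is the idea behind Step 1 of Lemma \ref{lem:poles}. The rank formula in Lemma \ref{lem:basis} is Lewin's \cite{Lew}. Lemma \ref{lem:indep} is a form of the Atiyah property of \cite{SS}; for one vertex it is essentially the equality of inner rank and von Neumann rank proved in \cite{MSY}. Lemma \ref{lem:potential} is modelled on Voiculescu's change of variables formula for free entropy \cite{Voi}. We prove the versions that we need.

\paragraph{Organization:} Section \ref{sec:prelim} collects facts about graph algebras and their modules. Section \ref{sec:square} constructs the commuting square. Section \ref{sec:NS} proves linearity and deduces the main theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
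\section{Preliminaries}\label{sec:prelim}

Let $\Gamma$ be a finite connected graph, possibly with loops and multiple edges, whose vertices have weights $\gamma_v>0$ summing to $1$. An edge which is not a loop gives two oriented edges $e$ and $\bar e$, and a loop gives one oriented edge $e=\bar e$. We write $s(e)$ and $t(e)$ for the source and target. Sums over $e$ or $f$ run over oriented edges.

\begin{defn}\label{defn:graph}
Let $D$ be the algebra of functions on the vertices, with minimal projections $p_v$ and trace $\tau(p_v)=\gamma_v$. Let $\cA=\cA(\Gamma)$ be the path algebra, generated by $D$ and elements $x_e=p_{s(e)}x_ep_{t(e)}$ with $x_e^*=x_{\bar e}$. It has a linear basis $(x_w)$ indexed by paths and is graded by length. Let $H$ be the span of the $x_e$.

Define a $D$-bimodule projection $E_D:\cA\to D$ by $E_D(x_ex_f)=\delta_{\bar e,f}\gamma_{t(e)}p_{s(e)}$ and the semicircular recursion
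\begin{equation}\label{eq:rec}
E_D(h_1\cdots h_m)=\sum_{k=2}^m E_D\big(h_1E_D(h_2\cdots h_{k-1})h_k\big)\,E_D(h_{k+1}\cdots h_m)
\end{equation}
for $m\ge1$ and $h_i\in H$. Then $\tau=\tau\circ E_D$ is a faithful tracial state, and $\cM(\Gamma)$ is the von Neumann algebra generated by $\cA$ in the GNS representation \cite{Shl, Har2}.
\end{defn}

Let $\partial_e:\cA\to\cA\otimes\cA$ be the derivation which vanishes on $D$ and has $\partial_ex_f=\delta_{e,f}\,p_{s(e)}\otimes p_{t(e)}$. Set $\alpha_v=\sum_{s(e)=v}\gamma_{t(e)}$.

\begin{rem}\label{rem:known}
We use the following known facts.
\begin{itemize}
\item[(1)] $\tau(x_{\bar e}a)=(\tau\otimes\tau)(\partial_ea)$ for $a\in\cA$. This is the trace of \eqref{eq:rec}.
\item[(2)] $R_e=(\id\otimes\tau)\partial_e$ is bounded on $L^2(\cM(\Gamma))$. In the Fock space model it is a multiple of a right annihilation operator.
\item[(3)] If $\Gamma$ has at least two edges, then $\cM(\Gamma)$ is the direct sum of an interpolated free group factor and one copy of $\C$ for each $v$ with $\gamma_v>\alpha_v$. If there is no such $v$, the parameter is $1+\sum_e\gamma_{s(e)}\gamma_{t(e)}-\sum_v\gamma_v^2$. See \cite[Theorem 3.4]{Har1}, and \cite{BHP, Har2} for graphs with loops.
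\end{itemize}
\end{rem}

From now on we assume
\begin{equation}\label{eq:star}
\alpha_v>\gamma_v\quad\text{for every vertex } v,
\end{equation}
so that $\cM=\cM(\Gamma)$ is an interpolated free group factor. This holds for one vertex with $n\geq2$ loops, and for the Perron--Frobenius weighting of any graph of norm greater than $1$.

\begin{nota}
Let $\cU$ be the $*$-algebra of operators affiliated with $\cM$. The rows and columns of our matrices are labelled by vertices, and an entry with labels $(u,v)$ lies in $p_u\cU p_v$. A matrix is \emph{polynomial} if its entries lie in $\cA$.

A \emph{basis} of a right $\cA$-module $\cS$ is a family $S_j=S_jp_{u_j}$ for which the map $\bigoplus_jp_{u_j}\cA\to\cS$, $(a_j)\mapsto\sum S_ja_j$, is bijective. The number of $j$ with $u_j=v$ is the dimension of $(\cS/\cS H)p_v$. Hence the size of a basis and the number $\rk\cS=\sum_j\gamma_{u_j}$ depend only on $\cS$. Bases and independent families over $\cU$ are defined in the same way, and over $\cU$ the rank is the von Neumann dimension.
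\end{nota}

Let $Q=\bigoplus_{i=1}^kp_{v_i}\cA$. Its \emph{monomials} are the pairs $(i,w)$ with $w$ a path starting at $v_i$. Order them by length, then by $i$, then lexicographically. Given a submodule $\cS\subset Q$, call a monomial \emph{leading} if it is the largest monomial of some element of $\cS$, and \emph{normal} otherwise. An extension of a leading monomial on the right is leading. A leading monomial is \emph{minimal} if its proper prefixes are normal.

\begin{lem}\label{lem:basis}\mbox{}
\begin{itemize}
\item[(1)] $\cS$ has a basis $(S_j)$ indexed by its minimal leading monomials $m_j$, where $S_j-m_j$ is a combination of smaller normal monomials. We call it the reduced basis.
\item[(2)] A directed family of submodules of $Q$, each having a basis of at most $m$ elements, has a largest member.
\item[(3)] If $I\subsetneq\cA$ is a right ideal of finite codimension, then $\rk I>1$.
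\end{itemize}
\end{lem}

\begin{proof}
(1) The normal monomials span a linear complement of $\cS$, which determines $S_j$. Then $S_j=S_jp_{u_j}$, where $u_j$ is the endpoint of $m_j$. As $w$ runs over paths starting at $u_j$, the largest monomials of the elements $S_jx_w$ list each leading monomial once. So these elements form a linear basis of $\cS$.

(2) Any $m+1$ minimal leading monomials of the union would be minimal leading monomials of one member. So the union has a finite basis, and this lies in one member.

(3) Here $Q=\bigoplus_vp_v\cA$, and the set $W$ of normal paths is finite and closed under prefixes. The trivial paths together with the one-edge extensions of paths in $W$ are exactly the paths in $W$ together with the minimal leading paths. Therefore
$$
\rk I=1+\sum_{w\in W}(\alpha_{t(w)}-\gamma_{t(w)}),
$$
which exceeds $1$ by \eqref{eq:star}.
\end{proof}

\begin{lem}\label{lem:indep}
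Let $X$ be a right $\cU$-submodule of $\bigoplus_ip_{v_i}\cU$. Then every basis of $\cS=X\cap Q$ is finite and independent over $\cU$.
\end{lem}

\begin{proof}
We show that the reduced basis is independent. It is then finite, by comparing von Neumann dimensions, and any other basis differs from it by an invertible polynomial matrix.

Suppose $\sum_iS_i\zeta_i=0$ is a nontrivial finite relation. The kernel of a matrix over $\cM$ is the range of a projection over $\cM$, so we may take $\zeta_i\in p_{u_i}\cM$. Among the indices with $\zeta_j\neq0$, choose the one with $m_j$ largest. Multiplying the relation on the right by $\zeta_j^*$, we may assume $\tau(\zeta_j)\ne0$.

If $m_j$ has length $0$, then every $S_i$ in the relation has degree $0$, and the coordinate of the relation given by $m_j$ reads $\zeta_j=0$. So $m_j=m'e$ for some edge $e$. Apply $R_e$ to the relation. By the Leibniz rule and Remark \ref{rem:known}(2),
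$$
y:=\sum_i(\id\otimes\tau)\big((\partial_eS_i)\zeta_i\big)=-\sum_iS_iR_e(\zeta_i).
$$
The left side is polynomial and the right side lies in $X$, so $y\in\cS$.

Each monomial $m$ of $y$ comes from a monomial $mew\le m'e$ of some $S_i$ in the relation. Thus $m\le m'$, with equality only for the monomial $m_j$ of $S_j$. The coefficient of $m'$ in $y$ is therefore $\tau(\zeta_j)\neq0$, and $m'$ is leading. This contradicts the minimality of $m_j$.
\end{proof}

Taking adjoints, both lemmas hold for left modules of rows, with suffixes in place of prefixes.

\begin{lem}\label{lem:poles}
Let $Z$ be a finite column with entries $Z_i\in p_{v_i}\cU$. Assume that
\begin{itemize}
\item[(a)] $T_0Z$ is polynomial for some polynomial matrix $T_0$ which is left invertible over $\cU$, and
\item[(b)] for every $a\in\cA$ there is a polynomial matrix $\sigma(a)$ with $Za=\sigma(a)Z$.
\end{itemize}
Then $Z$ is polynomial.
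\end{lem}

\begin{proof}
\emph{\underline{Step 1}}: The space $Z\cA$ is finite dimensional modulo polynomial columns.

Let $\cT$ be the left module of polynomial rows $y$ with $yZ\in\cA$, and let $T$ be the matrix whose rows $T_j$ form its reduced basis. The map $y\mapsto(y,yZ)$ identifies $\cT$ with the set of polynomial rows in a left $\cU$-module. By Lemma \ref{lem:indep}, the $T_j$ are finite in number and independent over $\cU$. The rows of $T_0$ lie in $\cT$, so $T$ is invertible over $\cU$.

Every polynomial row $y$ is uniquely a sum of $\sum_jk_jT_j$ and a combination of normal monomials. Let $\ell_j(y)\in\C$ be the constant term of $k_j$. For a path $w$, let $w^{-1}y$ be obtained by deleting the prefix $w$ from the monomials of $y$ which begin with it, and discarding the other monomials. Define a row $\Phi(y)$ by
$$
\Phi(y)_j=\sum_w\ell_j(w^{-1}y)\,x_w .
$$
For any path $u$ we have
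\begin{equation}\label{eq:Phi}
\Phi(x_uy)_j=x_u\Phi(y)_j+\sum_{u=wu',\ |u'|\ge1}\ell_j(x_{u'}y)\,x_w .
\end{equation}
Apply $\Phi$ to matrices row by row. If $w$ has positive length, then $w^{-1}T_i$ is a combination of normal monomials, so $\Phi(T)$ is the identity matrix. The last sum in \eqref{eq:Phi} vanishes for $y=T_i$, so $\Phi(\kappa T)=\kappa$ for every polynomial matrix $\kappa$.

Now fix $a\in\cA$. By (b) the rows of $T\sigma(a)$ lie in $\cT$, so $T\sigma(a)=\kappa T$ with $\kappa$ polynomial. By \eqref{eq:Phi},
$$
\kappa=\Phi(T\sigma(a))=T\,\Phi(\sigma(a))+\kappa_0,
$$
where the entries of $\kappa_0$ have degree at most $\deg T$. With $Y=TZ$, which is polynomial, we get
$$
Za=T^{-1}\kappa Y=\Phi(\sigma(a))Y+T^{-1}\kappa_0Y .
$$
The first term is polynomial, and the second lies in a finite dimensional space independent of $a$.

\emph{\underline{Step 2}}: Let $z$ be an entry of $Z$. By Step 1, the right ideal $I=\{a\in\cA:za\in\cA\}$ has finite codimension. The map $a\mapsto(a,za)$ identifies $I$ with the set of polynomial columns in the graph of $z$. By Lemma \ref{lem:indep}, a basis of $I$ is independent over $\cU$, so $\rk I\le1$. Lemma \ref{lem:basis}(3) gives $I=\cA$, and so $z\in\cA$.
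\end{proof}

Our last lemma concerns matrices over $\cA\otimes\cA^{op}$, whose rows and columns are labelled by pairs of vertices.

\begin{lem}\label{lem:det}
Let $J$ be an invertible matrix over $\cA\otimes\cA^{op}$, and let $\eta:\cA\to\cA$ be a derivation vanishing on $D$. Then $(\tau\otimes\tau)\Tr\big((\id\otimes\eta)(J)\,J^{-1}\big)=0$.
\end{lem}

\begin{proof}
Put $c=\Tr((\id\otimes\eta)(J)J^{-1})$. Let $\pi$ and $\pi'$ be finite dimensional representations of $\cA$, not necessarily $*$-preserving. With $\pi$ and $\pi'|_D$ fixed, the tuple $(\pi'(x_e))_e$ ranges over a complex vector space. Evaluating $J$ in the tensor product of $\pi$ and the transpose of $\pi'$ gives an invertible map between two fixed vector spaces. Its determinant is a polynomial without zeros, hence a constant. Differentiating in the direction $(\pi'(\eta x_e))_e$ gives $(\Tr\pi\otimes\Tr\pi')(c)=0$.

The space $\cA/[\cA,\cA]$ is spanned by closed paths up to rotation, and the characters $\Tr\pi$ separate its points. Indeed, rescaling the $\pi(x_e)$ separates the lengths, and one dimensional representations handle length $0$. A closed path $w$ of length $m\geq1$ defines a representation on $\C^m$ by moving once around the cycle, and a path of length $m$ has nonzero trace there exactly when it is a rotation of $w$. So $c$ vanishes in $(\cA/[\cA,\cA])^{\otimes2}$, and $\tau\otimes\tau$ factors through this space.
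\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A commuting square associated to a polynomial inclusion}\label{sec:square}

\begin{defn}
Let $\cM\subset\cM_1$ be an inclusion of $II_1$ factors of finite index $\lambda$, with trace preserving conditional expectation $E$. We call the inclusion \emph{polynomial} if $\cM_1$ has a weakly dense $*$-subalgebra $\cB_0\supset\cA$ with $E(\cB_0)=\cA$.
\end{defn}

We fix such an inclusion and prove the following.

\begin{thm}\label{thm:square}
There is a finite dimensional $*$-algebra $P$ with $D\subset P\subset\cM_1$ such that:
\begin{itemize}
\item[(1)] $E(P)=D$.
\item[(2)] $\cB=P\cA=\cA P$ is a $*$-algebra containing $\cB_0$, and multiplication identifies it with both $P\otimes_D\cA$ and $\cA\otimes_DP$.
\item[(3)] If $y_1,\dots,y_m\in\cB$ and $\sum_kE(y_k^*y_k)\in D$, then every $y_k$ lies in $P$.
\end{itemize}
\end{thm}

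Let $\cU_1$ be the algebra of operators affiliated with $\cM_1$, and let $e_\cM$ be the Jones projection. In the algebra affiliated with the $II_1$ factor $\langle\cM_1,e_\cM\rangle$, the formula $e_\cM ye_\cM=E(y)e_\cM$ extends $E$ to a $*$-preserving $\cU$-bimodule map $\cU_1\to\cU$. If $(n_i)$ is a Pimsner--Popa basis \cite{PP}, then $y=\sum n_iE(n_i^*y)$ for all $y\in\cU_1$. So $\cU_1$ is a finitely generated projective right $\cU$-module of dimension $\lambda$. Moreover, $y=0$ if $E(y^*y)=0$, and $y$ is bounded if $E(y^*y)$ is.

For $X\subset\cU_1$, set
$$
X^\vee=\{y\in\cU_1: E(x^*y)\in\cA\text{ for all }x\in X\}.
$$
This operation reverses inclusions, and $X\subset X^{\vee\vee}$ and $X^{\vee\vee\vee}=X^\vee$.

A \emph{lattice} is the right $\cA$-module $L$ generated by a basis $\epsilon=(\epsilon_1,\dots,\epsilon_k)$ of $\cU_1$ over $\cU$. We view $\epsilon$ as a row, with $\epsilon_i=\epsilon_ip_{v_i}$. Since $\sum\gamma_{v_i}=\lambda$, we have $k\le\lambda/\min_v\gamma_v$. The Gram matrix $G=E(\epsilon^*\epsilon)$ is invertible over $\cU$, and $L^\vee$ is the lattice generated by $\epsilon^\vee=\epsilon G^{-1}$. In particular $L^{\vee\vee}=L$.

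\begin{lem}\label{lem:lattice}
$L=\cB_0^{\vee\vee}$ is a lattice, and $\cB_0\subset L\subset L^\vee$. Both $L$ and $L^\vee$ are stable under left multiplication by $\cB_0$.
\end{lem}

\begin{proof}
Let $b$ be a finite row over $\cB_0$. The map $y\mapsto E(b^*y)$ is an isomorphism from the $\cU$-span of $b$ onto the range of the polynomial matrix $E(b^*b)$. This range is spanned by polynomial columns. By Lemma \ref{lem:indep}, it has a basis over $\cU$ which is also a basis over $\cA$ for the polynomial columns it contains.

In particular, the dimension of the span of $b$ is a sum of vertex weights and is at most $\lambda$. It therefore takes finitely many values. If $b_0$ maximizes it, then the span of $b_0$ contains $\cB_0$, and by density it is all of $\cU_1$.

For every finite row $b\supset b_0$ over $\cB_0$, the first paragraph now shows that $b^\vee$ is a lattice. The lattices $b^{\vee\vee}$ increase with $b$, and they lie in $b_0^\vee$ because $b\subset b_0^\vee$. By Lemma \ref{lem:basis}(2), one of them is largest. It contains $\cB_0$, so it equals $\cB_0^{\vee\vee}$.

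Finally, $\cB_0\subset\cB_0^\vee$ gives $L\subset L^\vee$. If $X$ is stable under left multiplication by the $*$-algebra $\cB_0$, then so is $X^\vee$.
\end{proof}

\begin{lem}\label{lem:selfdual}
$L=L^\vee$, and $L$ is a $*$-subalgebra of $\cM_1$.
\end{lem}

\begin{proof}
Let $\epsilon$ be a basis of $L$. Define a homomorphism $\rho$ from $\cU$ to matrices over $\cU$ by $a\epsilon=\epsilon\rho(a)$. By Lemma \ref{lem:lattice}, $\rho(a)$ is polynomial for $a\in\cA$.

Let $c$ be the column $(\epsilon^\vee)^*$. Since $a^*\epsilon^\vee=\epsilon^\vee\rho(a)^*$, we have $ca=\rho(a)c$. Expand $c_k=\sum_l\epsilon_lZ_{kl}$, and regard $Z$ as a column indexed by the pairs $(k,l)$. Then
$$
Za=\sigma(a)Z\qquad(a\in\cA),
$$
where the polynomial matrix $\sigma(a)$ is obtained by applying $\rho$ to each entry of $\rho(a)$.

Let $b_0$ be a finite row over $\cB_0$ which spans $\cU_1$. As $\cB_0\subset L^\vee$, we can write $b_0=\epsilon^\vee C$ with $C$ polynomial and right invertible over $\cU$. The entries of $C^*c=b_0^*$ lie in $\cB_0\subset L$, so $\rho(C^*)Z$ is polynomial. If $C'$ is a left inverse of $C^*$, then $\rho(C')\rho(C^*)=\sigma(1)$. Also $(1-\sigma(1))Z=0$. Hence the matrix $T_0$ obtained by stacking $\rho(C^*)$ on $1-\sigma(1)$ is left invertible, and $T_0Z$ is polynomial.

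By Lemma \ref{lem:poles}, $Z$ is polynomial. So each $c_k$ lies in $L$, and $(L^\vee)^*=\sum\cA c_k\subset L$. Therefore
$$
L^\vee\subset L^*\subset(L^\vee)^*\subset L,
$$
which gives $L=L^\vee=L^*$. Since $E(y^*y)\in\cA$ for $y\in L$, the elements of $L$ are bounded. If $y,z\in L$ and $b\in\cB_0$, then $b^*y\in L=L^*$, so $E(b^*yz)\in\cA$. Thus $yz\in\cB_0^\vee=L$.
\end{proof}

\begin{lem}\label{lem:onb}
$L$ has a basis with $E(\epsilon_i^*\epsilon_j)=\delta_{i,j}\,p_{v_i}$.
\end{lem}

\begin{proof}
For any basis of $L$, both $G$ and $G^{-1}$ are polynomial by Lemma \ref{lem:selfdual}. For real $t$, let $\theta_t$ be the $*$-endomorphism of $\cA$ fixing $D$ with $\theta_t(x_e)=tx_e$. The matrices $\theta_t(G)$ form a norm continuous path of self-adjoint operators with bounded inverses. As $G$ is positive, all of them are positive. Letting $t\to\pm\infty$, we find that $G_{ii}$ has even degree $2d_i$. The inequality $\|\theta_t(G_{ij})\|^2\le\|\theta_t(G_{ii})\|\,\|\theta_t(G_{jj})\|$ gives $\deg G_{ij}\le d_i+d_j$.

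Choose a basis with $\sum d_i$ minimal, and let $\hat G_{ij}$ be the component of $G_{ij}$ of degree $d_i+d_j$. Say that a nonzero polynomial column $u$ has \emph{weight} $m$ if each nonzero entry $u_j$ is homogeneous of degree $m-d_j$. We claim that $\hat Gu\ne0$ for such $u$.

If not, take a counterexample $u=up_v$ of least weight. If none of its nonzero entries has degree $0$, write $u=\sum_fu^{(f)}x_f$ with $u^{(f)}=u^{(f)}p_{s(f)}$. Then $\hat Gu^{(f)}=0$ for all $f$, which gives a counterexample of smaller weight. So some $u_i$ is a nonzero multiple of $p_{v_i}$, and $u$ has weight $d_i$. Replacing $\epsilon_i$ by $\epsilon u$ gives another basis of $L$. The new diagonal entry $u^*Gu$ has degree less than $2d_i$, because $u^*\hat Gu=0$. This contradicts minimality and proves the claim.

Now let $u$ be the $i$-th column of $G^{-1}$, and let $m=\max_j(d_j+\deg u_j)\geq0$. Applying the claim to the part of $u$ of weight $m$, we see that some entry $(Gu)_k$ has degree exactly $d_k+m$. The only nonzero entry of $Gu$ is $(Gu)_i=p_{v_i}$, so $d_i=0$. Thus $G$ has entries in $D$, and $\epsilon G^{-1/2}$ is the required basis.
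\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
Let $\cB=L$, and let $P$ be the linear span of the basis in Lemma \ref{lem:onb}. This is a Pimsner--Popa basis, so $\sum\epsilon_i\epsilon_i^*=\lambda$ \cite{PP}.

If polynomials $a_j$ satisfy $\sum a_j^*a_j\in D$, then all $a_j$ lie in $D$, since the terms of top degree cannot cancel. Applying this to the coefficients of the $y_k$ proves (3). In particular $D\subset P$.

For $y\in P$ we have $\sum_iE(y^*\epsilon_i\epsilon_i^*y)=\lambda E(y^*y)\in D$, so $\epsilon_i^*y\in P$ by (3). Hence $P^*P\subset P$, and $P$ is a unital $*$-algebra. The elements $E(\epsilon_i^*)$ are the coefficients of $1\in P$, so they lie in $D$. This proves (1). By construction $\cB=P\otimes_D\cA$, and taking adjoints completes (2).
\end{proof}

\begin{nota}\label{nota:w}
Let $\Lambda=(\Lambda_{vi})$ be the inclusion matrix of $D\subset P$. Choose a minimal projection $q_i$ in each summand of $P$, and set $\gamma'_i=\tau(q_i)$.

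Choose matrix units for $P$ whose diagonal refines the $p_v$. Multiply each matrix unit of the $i$-th summand lying in $Pp_v$ by $(\gamma_v/\gamma_i')^{1/2}$. The resulting elements, denoted from now on by $u$ or $w$, have the form $w=p_{s(w)}wp_{t(w)}$ and satisfy
$$
E(u^*w)=\delta_{u,w}\,p_{t(w)},\qquad E(uw^*)=\delta_{u,w}\frac{\gamma_{t(w)}}{\gamma_{s(w)}}\,p_{s(w)}.
$$
They form a basis of $\cB$ as a right and as a left $\cA$-module. The identity $\sum ww^*=\lambda$ reads $\Lambda^t\gamma=\lambda\gamma'$. Since $\Lambda\gamma'=\gamma$, we get
\begin{equation}\label{eq:markov}
\Lambda\Lambda^t\gamma=\lambda\gamma,\qquad\text{that is,}\qquad\sum_{t(u)=v}\gamma_{s(u)}=\lambda\gamma_v .
\end{equation}
As $\gamma$ is strictly positive, $\lambda=\|\Lambda\|^2$.
\end{nota}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Nielsen--Schreier theorem}\label{sec:NS}

We keep the notation of Section \ref{sec:square}. Define polynomials $y^e_{uw}=E(u^*x_ew)$, so that
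$$
x_ew=\sum_uu\,y^e_{uw},\qquad (y^e_{uw})^*=y^{\bar e}_{wu}.
$$
We will show that they are linear by comparing the two potentials
$$
V=\sum_ex_e^*x_e\qquad\text{and}\qquad V'=\sum_{e,u,w}(y^e_{uw})^*y^e_{uw}.
$$

Let $K$ be the kernel of the multiplication map $\cB\otimes_P\cB\to\cB$. Define a derivation $\nabla:\cB\to K$, vanishing on $P$, by $\nabla b=b\otimes1-1\otimes b$. For $a\in\cA$ we have $\nabla a=\sum_f\partial_fa\,\#\,\nabla x_f$, where $(a'\otimes a'')\#\kappa=a'\kappa a''$.

The path algebra has the exact sequence
$$
0\to\bigoplus_e\cA p_{s(e)}\otimes p_{t(e)}\cA\to\cA\otimes_D\cA\to\cA\to0,
$$
in which the $e$-th generator maps to $x_e\otimes1-1\otimes x_e$. It splits as a sequence of left modules and as a sequence of right modules, so we may tensor it with $\cB$ on either side. By Theorem \ref{thm:square}(2), $\cA\otimes_D\cB=\cB\otimes_P\cB=\cB\otimes_D\cA$. Therefore the map $a\otimes b\mapsto a(\nabla x_e)b$ gives isomorphisms
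\begin{equation}\label{eq:K}
\bigoplus_e\cA p_{s(e)}\otimes p_{t(e)}\cB\;\cong\;K\;\cong\;\bigoplus_e\cB p_{s(e)}\otimes p_{t(e)}\cA .
\end{equation}
So $K$ has two bases as a left $\cA\otimes\cA^{op}$-module:
$$
r_{e,w}=(\nabla x_e)w\quad(t(e)=s(w)),\qquad r'_{u,f}=u\nabla x_f\quad(t(u)=s(f)).
$$
We write $[\kappa:r_{e,w}]$ and $[\kappa:r'_{u,f}]$ for the coefficients of $\kappa\in K$ in these bases.

\begin{lem}\label{lem:omega}
There are linear functionals $\omega_e$ on $K$ such that
\begin{itemize}
\item[(1)] $\omega_e(\nabla b)=\tau(x_{\bar e}b)$ for $b\in\cB$,
\item[(2)] $\omega_e(\kappa w^*)=(\tau\otimes\tau)[\kappa:r_{e,w}]$ when $t(e)=s(w)$, and
\item[(3)] $\omega_{\bar e}(\kappa^\dagger)=\overline{\omega_e(\kappa)}$, where $(b\otimes b')^\dagger=-b'^*\otimes b^*$.
\end{itemize}
\end{lem}

\begin{proof}
Extend $T_e=(\tau\otimes\id)\partial_e$ to a right $P$-linear map on $\cB=\cA\otimes_DP$. Let $\omega_e$ be the restriction to $K$ of $b\otimes b'\mapsto\tau(T_e(b)b')$. For $a\in\cA$ we have $T_e(ax_f)-T_e(a)x_f=\delta_{e,f}\tau(ap_{s(e)})p_{t(e)}$. Hence
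\begin{equation}\label{eq:omega}
\omega_e\big(a(\nabla x_f)b\big)=\delta_{e,f}\,\tau(ap_{s(e)})\,\tau(p_{t(e)}b)
\end{equation}
for $a\in\cA$ and $b\in\cB$. Since $E(P)=D$, we have $ET_e=T_eE$. So if $a\in\cB$ and $b\in\cA$, neither side of \eqref{eq:omega} changes when $a$ is replaced by $E(a)$, and \eqref{eq:omega} holds in this case too.

The two cases of \eqref{eq:omega} give (3), because $(a(\nabla x_f)b)^\dagger=b^*(\nabla x_{\bar f})a^*$. Statement (2) follows from \eqref{eq:omega} and the identity $\tau(w'aw^*)=\delta_{w,w'}\tau(p_{t(w)}a)$ for $a\in\cA$. For (1), take $b=aw$ with $a\in\cA$. Then \eqref{eq:omega} and Remark \ref{rem:known}(1) give
$$
\omega_e(\nabla b)=(\tau\otimes\tau)\partial_e(aE(w))=\tau(x_{\bar e}aE(w))=\tau(x_{\bar e}b).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:potential}
For every derivation $\eta:\cA\to\cA$ vanishing on $D$, we have $\tau(\eta V')=\lambda\,\tau(\eta V)$.
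\end{lem}

\begin{proof}
By linearity we may assume that $\eta$ preserves adjoints. Remark \ref{rem:known}(1) and Lemma \ref{lem:omega}(1) give
\begin{align*}
\tfrac12\tau(\eta V)&=\sum_f(\tau\otimes\tau)\partial_f(\eta x_f),\\
\tfrac12\tau(\eta V')&=\sum_{e,u,w}\tau\big(x_{\bar e}\,u\,\eta(y^e_{uw})\,w^*\big)=\sum_{e,u,w}\omega_e\big(u\,\nabla(\eta y^e_{uw})\,w^*\big).
\end{align*}
For $y\in\cA$, the Leibniz rule gives
$$
\nabla(\eta y)=\sum_f\Big((\eta\otimes\id)(\partial_fy)\,\#\,\nabla x_f+\partial_fy\,\#\,\nabla(\eta x_f)+(\id\otimes\eta)(\partial_fy)\,\#\,\nabla x_f\Big).
$$
Accordingly, write $\frac12\tau(\eta V')=\Sigma_1+\Sigma_2+\Sigma_3$. The involution $\dagger$ carries the argument of the $(e,u,w)$ term of $\Sigma_3$ to that of the $(\bar e,w,u)$ term of $\Sigma_1$. So $\Sigma_1=\overline{\Sigma_3}$ by Lemma \ref{lem:omega}(3).

Using the right hand side of \eqref{eq:K}, define linear maps $A$ and $B$ on $K$ by
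$$
A\big(b(\nabla x_f)a\big)=b\,\nabla(\eta x_f)\,a,\qquad B\big(b(\nabla x_f)a\big)=b(\nabla x_f)\,\eta(a)
$$
for $b\in\cB$ and $a\in\cA$. Since $r_{e,w}=\nabla(x_ew)=\sum_{u,f}u\,(\partial_fy^e_{uw}\,\#\,\nabla x_f)$, Lemma \ref{lem:omega}(2) gives
$$
\Sigma_2=\sum_{e,w}(\tau\otimes\tau)[Ar_{e,w}:r_{e,w}],\qquad\Sigma_3=\sum_{e,w}(\tau\otimes\tau)[Br_{e,w}:r_{e,w}].
$$

Write $r=Jr'$, where $J$ is an invertible matrix over $\cA\otimes\cA^{op}$. The map $B$ kills each $r'_{u,f}$ and obeys the Leibniz rule with respect to $\id\otimes\eta$. Thus $Br=(\id\otimes\eta)(J)J^{-1}r$, and Lemma \ref{lem:det} gives $\Sigma_3=0$. Hence also $\Sigma_1=0$.

The map $A$ is $\cA\otimes\cA^{op}$-linear and $\tau\otimes\tau$ is a trace, so $\Sigma_2$ may be computed in the basis $r'$. For $a\in p_{t(u)}\cA p_{t(u)}$, the coefficient of $u$ in the left expansion of $ua$ is $\frac{\gamma_{s(u)}}{\gamma_{t(u)}}E(uau^*)$, which has trace $\frac{\gamma_{s(u)}}{\gamma_{t(u)}}\tau(a)$. Using \eqref{eq:markov}, we obtain
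$$
\Sigma_2=\sum_f\sum_{t(u)=s(f)}\frac{\gamma_{s(u)}}{\gamma_{t(u)}}\,(\tau\otimes\tau)\partial_f(\eta x_f)=\tfrac\lambda2\,\tau(\eta V).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:linear}
$HP=PH$.
\end{lem}

\begin{proof}
For $U\in\cA$, let $\mathcal D_fU\in p_{t(f)}\cA p_{s(f)}$ be the cyclic derivative, that is, the image of $\partial_fU$ under $a'\otimes a''\mapsto a''a'$. Then $\tau(\eta U)=\sum_f\tau(\eta(x_f)\mathcal D_fU)$ for every derivation $\eta$ vanishing on $D$.

Take $U=V'-\lambda V$ and $\eta(x_f)=(\mathcal D_fU)^*$. By Lemma \ref{lem:potential} and the faithfulness of $\tau$, all $\mathcal D_fU$ vanish. The same then holds for each homogeneous component $U_m$. Taking $\eta(x_f)=x_f$ gives $m\,\tau(U_m)=0$.

Let $d$ be the largest degree of any $y^e_{uw}$. If $d\ge2$, then $U_{2d}=\sum\hat y^*\hat y$, where $\hat y$ runs over the degree $d$ components of the $y^e_{uw}$. This has positive trace, a contradiction. So $d\le1$. The constant terms vanish, because $\tau(y^e_{uw}p_v)=\tau(x_eE(wp_vu^*))=0$ for every $v$. Thus $y^e_{uw}\in H$ and $HP\subset PH$. Taking adjoints gives equality.
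\end{proof}

\begin{thm}\label{thm:ext}
Let $\cM(\Gamma)\subset\cM_1$ be a polynomial inclusion, and set $q'=\sum_iq_i\in P$. There is a finite connected weighted graph $\Gamma'$ and a trace preserving $*$-isomorphism $q'\cB q'\cong\cA(\Gamma')$. In particular, $\cM_1$ is an interpolated free group factor.
\end{thm}

\begin{proof}
By Lemma \ref{lem:linear}, $H'=HP$ is a self-adjoint $P$-bimodule. By Theorem \ref{thm:square}(2), $H'=H\otimes_DP$, and so $(H')^{\otimes_Pm}=H^{\otimes_Dm}\otimes_DP$. Hence $\cB$ is the tensor algebra of $H'$ over $P$.

Let $E_P$ be the trace preserving expectation onto $P$. We claim that \eqref{eq:rec} holds with $E_P$ in place of $E_D$ and with $h_i\in H'$. Both sides define $P$-bimodule maps on $(H')^{\otimes_Pm}$. They agree on $H^{\otimes_Dm}$, since Theorem \ref{thm:square}(1) implies $E_P|_\cA=E_D$. So they agree everywhere.

The projection $q'$ has central support $1$ in $P$, so $q'\cB q'$ is the tensor algebra of $q'H'q'$ over the abelian algebra $q'Pq'$. Let $\Gamma'$ have one vertex of weight $\gamma_i'/\tau(q')$ for each $i$, and $\dim q_iH'q_j$ edges between $i$ and $j$. Choose orthogonal bases of the spaces $q_iH'q_j$ which are exchanged by the adjoint for $i\ne j$, and which consist of self-adjoint elements for $i=j$. After rescaling, these elements have the covariance of Definition \ref{defn:graph}. The recursion determines all other moments, which gives the isomorphism.

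So $\cM(\Gamma')\cong q'\cM_1q'$ is a $II_1$ factor. Therefore $\Gamma'$ is connected and has at least two edges, and Remark \ref{rem:known}(3) applies.
\end{proof}

We now pass from extensions to subfactors.

\begin{defn}
A \emph{corner} of $\cA(\Gamma)$ is a tracial $*$-algebra $\cC=qM_k(\cA(\Gamma))q$, where $q\in M_k(D)$ is a nonzero projection. It is graded by path length, and we write $\cC''=qM_k(\cM(\Gamma))q$. Its \emph{free dimension}, defined in terms of $\Gamma$ and $q$, is
$$
\fdim\cC=1+\frac{\sum_e\gamma_{s(e)}\gamma_{t(e)}-\sum_v\gamma_v^2}{(\Tr\otimes\tau)(q)^2}.
$$
If $\cM(\Gamma)$ is a $II_1$ factor, then $\cC''\cong L(\F_{\fdim\cC})$ by Remark \ref{rem:known}(3) and the amplification formula \cite{Dyk, Rad}.
\end{defn}

\begin{thm}\label{thm:NS}
Let $\Gamma$ be a finite connected weighted graph satisfying \eqref{eq:star}, and let $\cC$ be a corner of $\cA(\Gamma)$. Suppose $\cN\subset\cC''$ is a subfactor of finite index $\lambda$ with $E_\cN(\cC)\subset\cC$. Then:
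\begin{itemize}
\item[(1)] $E_\cN$ preserves the grading of $\cC$.
\item[(2)] $\cN\cap\cC$ is isomorphic, with its trace, to a corner $\cC_0$ of $\cA(\Gamma')$ for a finite graph $\Gamma'$. In particular, $\cN$ is an interpolated free group factor.
\item[(3)] $\fdim\cC_0-1=\lambda\,(\fdim\cC-1)$.
\item[(4)] $\lambda$ is the squared norm of a finite graph. It is an integer if $\Gamma$ has one vertex.
\end{itemize}
\end{thm}

\begin{proof}
Write $\cC=qM_k(\cA)q$. Amplifying the basic construction gives an inclusion $\cM\subset\cM_1$ of index $\lambda$ with $qM_k(\cM_1)q=\langle\cC'',e_\cN\rangle$. Applying $E$ entrywise, we have $E(e_\cN)=\lambda^{-1}q$. Also $e_\cN ae_\cN=E_\cN(qaq)e_\cN$ for $a\in M_k(\cA)$. Hence
$$
M_k(\cA)+\operatorname{span}M_k(\cA)\,e_\cN\,M_k(\cA)
$$
is a weakly dense $*$-subalgebra of $M_k(\cM_1)$ whose expectation is $M_k(\cA)$. It contains the matrix units, so it has the form $M_k(\cB_0)$. Thus $\cM\subset\cM_1$ is polynomial. Statement (4) follows from \eqref{eq:markov}; for one vertex, that equation says $\lambda=\dim P$.

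The diagonal entries of $E(e_\cN^*e_\cN)=\lambda^{-1}q$ lie in $D$, so $e_\cN\in M_k(P)$ by Theorem \ref{thm:square}(3). By Lemma \ref{lem:linear}, the spaces $H^mP$ form a grading of $\cB$, and $E(H^mP)=H^m$. Since $E_\cN(a)=\lambda E(e_\cN ae_\cN)$ for $a\in\cC$, we get (1).

The isomorphism $\cN\to e_\cN M_k(\cM_1)e_\cN$, $a\mapsto ae_\cN$, has inverse $\lambda E$. So it carries $\cN\cap\cC$ onto $e_\cN M_k(\cB)e_\cN$. In a matrix algebra over $P$, the projection $e_\cN$ is equivalent to a projection over $q'Pq'$. Now (2) follows from Theorem \ref{thm:ext}.

For (3), define for finite dimensional bimodules over $D$ and $P$, respectively,
$$
d_D(X)=\sum_{v,v'}\gamma_v\gamma_{v'}\dim p_vXp_{v'},\qquad d_P(X)=\sum_{i,j}\gamma'_i\gamma'_j\dim q_iXq_j .
$$
By Notation \ref{nota:w}, $d_D(X)=\lambda^2d_P(X)$ for a $P$-bimodule $X$, and $d_D(Y\otimes_DP)=\lambda\,d_D(Y)$ for a $D$-bimodule $Y$. Therefore $d_P(H')=\lambda^{-1}d_D(H)$ and $d_P(P)=\lambda^{-1}d_D(D)$. This gives
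$$
\fdim\cC_0-1=\frac{d_P(H')-d_P(P)}{(\Tr\otimes\tau)(e_\cN)^2}=\frac{\lambda^{-1}\big(d_D(H)-d_D(D)\big)}{\lambda^{-2}(\Tr\otimes\tau)(q)^2}=\lambda\,(\fdim\cC-1).\qedhere
$$
\end{proof}

The theorem of the introduction is the case of one vertex with $n$ loops, and the corollary there follows from (4). The same argument determines the polynomial symmetries of $\cM(\Gamma)$.

\begin{cor}
If $\beta$ is an automorphism of $\cM(\Gamma)$ with $\beta(\cA)=\cA$, then $\beta(H)=H$. In particular, the trace preserving $*$-automorphisms of $\C\langle x_1,\dots,x_n\rangle$, $n\ge2$, are the orthogonal changes of variables.
\end{cor}

\begin{proof}
Embed $\cM$ in $\cM_1=M_2(\cM)$ by $\iota(a)=a\oplus\beta(a)$. Then $E(y)=\frac12(y_{11}+\beta^{-1}(y_{22}))$, so the inclusion is polynomial with $\cB_0=M_2(\cA)$. The matrix units $g_{ij}$ lie in $P$ by Theorem \ref{thm:square}(3). For $h\in H$, Lemma \ref{lem:linear} gives $\beta(h)=2E(g_{12}\iota(h)g_{21})\in H$.
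\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
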